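\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=30truemm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\WD}{\mathit{WD}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\cores}{cor}
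\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\tl}[1]{\tilde{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Galois-invariant representations of classical groups]
{Galois-invariant representations of $p$-adic classical groups and $L$-packets for disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a finite Galois extension of $p$-adic fields.
For a Galois-invariant irreducible representation of a symplectic, orthogonal or unitary group over $E$,
we compute from its enhanced $L$-parameter the obstruction to extending it to the group of semilinear isometries.
This yields Kaletha's conjectural parametrization of the $L$-packets of these disconnected groups,
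for all parameters and all $p$.
\end{abstract}

\maketitle

\section{Introduction}
To pass from a connected reductive $p$-adic group to a disconnected one,
it is not enough to know how the component group permutes the irreducible representations.
One also needs, for each representation, the class in $H^2$ of its stabilizer which obstructs extending it.
Kaletha \cite{Ka} has formulated a local Langlands conjecture for disconnected groups.
Its first part is a \emph{parametrization} of each $L$-packet by representations of an extended centralizer,
and thus predicts these classes.
Its second part consists of twisted endoscopic character identities.
The following cases have been treated.

\begin{itemize}
\item
The correspondence for $\Or_{2n}$ is due to Arthur \cite{Ar}, Atobe--Gan \cite{AG1} and Chen--Zou \cite{CZ}.
Here the component group is cyclic, so there is no obstruction.

\item
Kaletha \cite{Ka} proved the conjecture when the identity component is a torus.

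\item
Kaletha--Mezo \cite{KM} proved it for discrete parameters of real groups.

\item
Fujii \cite{Fu} obtained the parametrization for essentially unipotent supercuspidal representations
of $p$-adic groups.
\end{itemize}
\vskip 10pt

We consider all irreducible representations of classical groups,
with an arbitrary Galois group as the group of components.
Let $F$ be a finite extension of $\Q_p$, where $p$ is any prime,
and let $E/F$ be a finite Galois extension with group $A$.
Let $K_0$ be either $F$ or a quadratic extension of $F$ not contained in $E$.
Put $K = K_0E$, so that $A = \Gal(K/K_0)$.
We take a non-degenerate space $(V,h)$ over $K$ and a group $G(V)$ of one of four types:
\begin{itemize}
\item[(B)] $K=E$, $V$ is quadratic of odd dimension, and $G(V) = \Or(V)/\{\pm1\} \cong \SO(V)$;
\item[(C)] $K=E$, $V$ is symplectic, and $G(V) = \Sp(V)$;
\item[(D)] $K=E$, $V$ is quadratic of even dimension, and $G(V) = \Or(V)$;
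\item[(U)] $K \not= E$, $V$ is hermitian, and $G(V) = \Un(V)$.
\end{itemize}
The discriminant of a quadratic space is assumed to be $A$-invariant in $E^\times/E^{\times2}$.
Let $\tl{G}(V)$ be the group of pairs $(g,a)$,
where $a \in A$ and $g$ is an $a$-semilinear automorphism of $V$ with
\[
h(gx,gy) = a(h(x,y)),
\]
taken modulo $\{\pm1\}$ in type (B).
It is an extension of $A$ by $G(V)$.
If $V$ is defined over $K_0$, it is simply $G(V) \rtimes \Gal(E/F)$.
An $A$-invariant irreducible representation $\pi$ of $G(V)$ has a class
\[
\ob(\pi) \in H^2(A,\C^\times),
\]
which vanishes if and only if $\pi$ extends to $\tl{G}(V)$.

Write $\pi = \pi(\phi,\rho)$ under the local Langlands correspondence (Section \ref{sec.LLC}).
Here $\phi$ is a representation of $\WD_K = W_K \times \SL_2(\C)$.
If $\{\phi_i\}_{i \in I}$ are its distinct irreducible summands of good parity, with multiplicities $m_i$,
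then $\rho$ is a character of $\Sc_\phi = \bigoplus_{i \in I} (\Z/2\Z)e_i$.
The group $A$ permutes $I$. Let $A_i$ be the stabilizer of $i$, and let
$\ob(\phi_i) \in H^2(A_i,\C^\times)$ be the obstruction to extending $\phi_i$ to $\WD_{K^{A_i}}$.

\begin{thm}\label{main1}
For every $A$-invariant irreducible smooth representation $\pi = \pi(\phi,\rho)$ of $G(V)$, we have
\[
\ob(\pi) = \sum_{\substack{i \in A \bs I \\ \rho(e_i) = -1}} m_i \cores_{A_i}^{A} \ob(\phi_i).
\]
\end{thm}

So the failure of $\pi$ to extend is governed by the failure of certain summands of $\phi$ to descend.
The class varies within an $L$-packet,
and it can force arbitrarily large multiplicities in the restriction from $\tl{G}(V)$ to $G(V)$
(Remark \ref{example}).
\vskip 10pt

The right hand side of Theorem \ref{main1} is also the obstruction to extending $\rho$
to Kaletha's extended centralizer $\tl{S}_\phi$ (Section \ref{sec.dual}).
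This leads to our second theorem.
For any parameter $\phi$, invariant or not, let $\tl\Pi_\phi(V)$ be the set of irreducible smooth representations
of $\tl{G}(V)$ whose restriction to $G(V)$ has a constituent with parameter $\phi$.
Let $\ep(V) = \pm1$ be the sign labelling the pure inner form $V$.

\begin{thm}\label{main2}
There is a bijection $\tl\pi \mapsto \tl\rho$ from $\tl\Pi_\phi(V)$ onto
the set of irreducible representations of $\pi_0(\tl{S}_\phi)$ on which $-1$ acts by $\ep(V)$,
such that
\[
\dim \Hom_{G(V)}(\pi(\phi,\rho), \tl\pi) = \dim \Hom_{\Sc_\phi}(\rho, \tl\rho)
\]
for every member $\pi(\phi,\rho)$ of the $L$-packet of $G(V)$.
It commutes with twisting by characters of $A$.
\end{thm}

Our basic tool is that $\ob$ is transported by any one-dimensional space of intertwining maps.
We apply this to Whittaker models, Bessel models, the theta correspondence and automorphic realizations.
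The \emph{local Gan--Gross--Prasad conjecture} and the theta correspondence
reduce Theorem \ref{main1} to parameters built from symplectic blocks of even dimension.
We then globalize these blocks, equivariantly for $A$,
so that each becomes a twisted Steinberg representation at an auxiliary place.
There the class is computed from a relative Weil group,
and the \emph{multiplicity formula} carries the answer back to $\pi$.

Several of these devices have earlier uses.
Prasad--Ramakrishnan \cite{PR} computed signs of self-dual representations by comparing two places of a number field.
Globalization by the twisted trace formula appears in Chenevier--Clozel \cite{CC} and Takanashi--Wakatsuki \cite{TW}.
Detecting summands of a parameter by root numbers, as in Lemma \ref{root}, is a method of Atobe--Gan \cite{AG2}.
\vskip 10pt

Since no construction of supercuspidal representations is needed, there is no condition on $p$ or on ramification.
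We do rely on the endoscopic classification \cite{Ar,Mok,KMSW,Is};
for the results on which it was originally conditional, see \cite{AGIKMS} and \cite{HD}.
We do not prove the character identities in Kaletha's conjecture,
and so we do not single out a canonical bijection in Theorem \ref{main2}.
Nor do we treat $\SO_{2n}$ in place of $\Or_{2n}$,
or component groups containing the outer automorphism of a unitary group.
\vskip 10pt

Section \ref{sec.ob} collects the local properties of obstruction classes.
In Section \ref{sec.reduction}, we deduce Theorem \ref{main1} from Proposition \ref{key},
which is proved in Section \ref{sec.global}.
Theorem \ref{main2} is derived in Section \ref{sec.packets}.
Appendix \ref{appA} contains two globalization results.

\subsection*{Notation}
For a field $k$, we write $\Gamma_k$ for its absolute Galois group.
Characters of local Weil groups and of multiplicative groups are identified by class field theory.
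The $d$-dimensional irreducible representation of $\SL_2(\C)$ is $S_d$.
The hyperbolic plane is $\HH$, and $\chi_V$ is the discriminant character of a quadratic space $V$.

Let $c$ generate $\Gal(K/E)$, so $c = 1$ if $K = E$.
For a representation $\phi$ of $\WD_K$ or of $\GL_d(K)$, put $\phi^* = {}^c\phi^\vee$.
When $K \not= E$, the words \emph{self-dual}, \emph{symplectic} and \emph{orthogonal}
stand for conjugate self-dual, conjugate symplectic and conjugate orthogonal \cite[Section 3]{GGP}.
The same convention applies to other quadratic extensions, local or global.
When $K \not= E$, we also fix $\delta \in K_0^\times$ of trace zero and a symplectic character $\mu_0$ of $K_0^\times$.
Then $\mu = \mu_0 \circ N_{K/K_0}$ is a symplectic character of $K^\times$ which extends to $W_{K_0}$.

\section{Obstruction classes and enhanced $L$-parameters}\label{sec.ob}
This section defines the classes in Theorem \ref{main1} and computes them in the basic cases.

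\subsection{Obstruction classes}
Let $1 \to N \to \tl{N} \to A \to 1$ be an extension of topological groups.
Let $\sigma$ be an irreducible representation of $N$, admissible or unitary,
whose class is invariant under $\tl{N}$.
Consider the pairs $(g,T)$, with $g \in \tl{N}$ and $T$ an invertible operator such that
$T\sigma(n)T^{-1} = \sigma(gng^{-1})$ for all $n \in N$.
Modulo the pairs $(n,\sigma(n))$, they form a central extension $\EE(\sigma)$ of $A$ by $\C^\times$.
We denote its class by $\ob(\sigma)$.
The group of all pairs is $\tl{N} \times_A \EE(\sigma)$, and it acts on the space of $\sigma$.
By a \emph{morphism of extensions} we mean a homomorphism inducing the identity on $A$.

\begin{lem}\label{formal}
All representations named below are irreducible and invariant.
\begin{enumerate}
\item
The class $\ob$ commutes with restriction to subgroups of $A$, and $\ob(\sigma^\vee) = -\ob(\sigma)$.
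It is additive for twists by characters, and for external tensor products over fiber products of extensions.

\item
Let $\tl{N}' \to \tl{N}$ be a morphism of extensions, and let $\sigma'$ be a representation of $N'$.
If $\dim \Hom_{N'}(\sigma,\sigma') = 1$, then $\ob(\sigma) = \ob(\sigma')$.

\item
Let $N$ be a reductive $p$-adic group, and let $\tl{P} \subset \tl{N}$ be an extension of $A$ by a parabolic subgroup $P$.
If $\sigma$ occurs exactly once as a subquotient of $\Ind_P^N(\sigma')$, then $\ob(\sigma) = \ob(\sigma')$.

\item
Suppose that $N = \prod_{x \in X} N_x$ for a finite $A$-set $X$, and that $\tl{N}$ permutes the factors accordingly.
Then
\[
\ob(\boxtimes_{x} \sigma_x) = \sum_{x \in A \bs X} \cores_{A_x}^A \ob(\sigma_x).
\]
Here $\ob(\sigma_x)$ refers to the quotient $\tl{N}_x$ of the preimage of $A_x$ by $\prod_{y \not= x} N_y$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear.
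For (2), let $\ell$ span the Hom space.
Given $g \in \tl{N}'$ and an operator $T$ for $\sigma$ over the image of $g$,
there is a unique operator $T'$ for $\sigma'$ over $g$ with $\ell T = T' \ell$.
This identifies $\EE(\sigma)$ with $\EE(\sigma')$.

For (3), the group $\tl{N} \times_A \EE(\sigma')$ acts on $\Ind_P^N(\sigma')$,
by induction from $\tl{P} \times_A \EE(\sigma')$.
Take an irreducible subquotient for this action which contains $\sigma$.
Its restriction to $N$ is $\sigma$-isotypic by Clifford theory, so it is $\sigma$ itself.
Hence $\EE(\sigma') \cong \EE(\sigma)$.

For (4), we may assume that $X = A/A_x$.
A choice of coset representatives maps $\tl{N}$ to the wreath product of $\tl{N}_x$ with the symmetric group of $X$.
A projective extension of $\sigma_x$ to $\tl{N}_x$ then gives one of $\boxtimes_x \sigma_x$ to $\tl{N}$, by tensor induction.
Its cocycle is given by the usual cochain formula for the corestriction.
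\end{proof}

\begin{lem}\label{whittaker}
Let $\mathbf{H}$ be a connected quasi-split group over $F$.
Let $\sigma$ be an $A$-invariant irreducible representation of $\mathbf{H}(E)$,
generic for the Whittaker datum given by an $F$-splitting and a character $\psi \circ \tr_{E/F}$.
Then $\ob(\sigma) = 0$ with respect to $\mathbf{H}(E) \rtimes A$.
\end{lem}
\begin{proof}
The generic character of the maximal unipotent subgroup $U$ extends to $U \rtimes A$.
Now use the uniqueness of Whittaker functionals and Lemma \ref{formal} (2).
\end{proof}

\subsection{Semilinear isometries}
Let $I(V)$ be the full isometry group of $V$, and let $\tl{I}(V)$ be the group of all pairs $(g,a)$ as in the introduction.
The invariants classifying $V$ are fixed by $A$, so $\tl{I}(V) \to A$ is surjective.
If $V = V' \oplus V''$ with $V''$ defined over $K_0$,
we embed $\tl{I}(V')$ in $\tl{I}(V)$ by letting it act on the coordinates of $V''$ through $A$.

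In type (B), scaling the form by its discriminant does not change $\tl{G}(V) = \tl{I}(V)/\{\pm1\}$.
So we normally assume that the discriminant is trivial.
Then $\tl{I}(V) = \tl{G}(V) \times \{\pm1\}$,
and a representation of $\SO(V)$ has the same class $\ob$ as each of its two extensions to $\Or(V)$.

\begin{lem}\label{det}
Let $V$ be a quadratic space with $A$-invariant discriminant $d$.
Then the character $\det$ of $\Or(V)$ satisfies $\ob(\det) = \ob(\chi_V)$.
\end{lem}
\begin{proof}
Passing to the top exterior power, we may assume that $V$ is the line $\pair{d}$.
Let $w \in W_F$ act on it by $x \mapsto w(x) w(\sqrt{d})/\sqrt{d}$.
This is a morphism of extensions $W_F \to \tl{I}(V)$, and it pulls $\det$ back to $\chi_V$.
\end{proof}

\subsection{Local Langlands correspondence}\label{sec.LLC}
An $L$-parameter for $V$ is a representation $\phi$ of $\WD_K$ of the following kind.
\begin{itemize}
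\item[(B)] It is symplectic of dimension $\dim V - 1$.
\item[(C)] It is orthogonal of dimension $\dim V + 1$, with trivial determinant.
\item[(D)] It is orthogonal of dimension $\dim V$, with determinant $\chi_V$.
\item[(U)] It has dimension $\dim V$, and is symplectic or orthogonal as $\dim V$ is even or odd.
\end{itemize}
An irreducible summand has \emph{good parity} if it is self-dual with the same sign as $\phi$.
Put $\phi_\gp = \bigoplus_{i \in I} m_i\phi_i$.
The element $-1$ of the dual group gives $z_\phi = \sum_i m_ie_i \in \Sc_\phi$.
Define a character $\kappa$ of $\Sc_\phi$ by $\kappa(e_i) = (-1)^{\dim \phi_i}$.

The correspondence depends on a quasi-split space $V^+$ and a Whittaker datum.
We always take these to be \emph{defined over $F$}, in the following sense.
In types (B), (C) and (U), the space $V^+$ is a sum of copies of $\HH$ and at most one line $\pair{1}$,
and the datum is as in Lemma \ref{whittaker}.
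In type (D), we have $V^+ = \HH^{n-1} \oplus \pair{t} \oplus \pair{-td}$ with $t \in F^\times$,
and the datum is the one attached to the line $\pair{t}$ in \cite[Section 12]{GGP}.
Our theorems hold for every such choice.
Put $\ep(V) = 1$ if $V \cong V^+$, and $\ep(V) = -1$ for the other pure inner form.

\begin{thm}[\cite{Ar,Mok,KMSW,Is,AG1,CZ}]\label{LLC}
The irreducible representations of $G(V)$ are labelled bijectively as $\pi(\phi,\rho)$,
where $\rho$ is a character of $\Sc_\phi$ with $\rho(z_\phi) = \ep(V)$.
The labelling has the following properties.
\begin{enumerate}
\item
It is compatible with isomorphisms of the fields, spaces and Whittaker data.
In particular, $\pi(\phi,\rho)$ and $(\phi,\rho)$ have the same stabilizer in $A$.

\item
If $\phi$ is tempered, then $\pi(\phi,\one)$ is generic.
In type {\rm (U)}, a change of Whittaker datum multiplies $\rho$ by $\one$ or $\kappa$.

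\item
Suppose that $\phi = \phi_1 \oplus \phi_0 \oplus \phi_1^*$ is tempered and that $\phi_1$ has no summand of good parity.
Then $\pi(\phi,\rho)$ is irreducibly induced from $\sigma_1 \boxtimes \pi(\phi_0,\rho)$,
where $\sigma_1$ has parameter $\phi_1$.
For non-tempered $\phi$, it is the Langlands quotient of the corresponding standard module.

\item
In type {\rm (D)}, we have $\pi(\phi,\rho) \otimes \det = \pi(\phi,\rho\kappa)$.

\item
Let $d$ be even and let $\chi$ be an orthogonal character of $K^\times$.
The representation of $G(V)$ with parameter $\chi \otimes S_d$ is $\St \otimes \tl\chi$.
Here $\St$ is the Steinberg representation.
The character $\tl\chi$ is $\chi$ composed with the spinor norm in type {\rm (B)},
and $\tl\chi(g) = \chi(x)$ for $\det g = x/c(x)$ in type {\rm (U)}.
\end{enumerate}
\end{thm}

For an $A$-invariant pair $(\phi,\rho)$, write $o(\phi,\rho)$ for the right hand side of Theorem \ref{main1}.
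It is additive in $\rho$, because $2\ob(\phi_i) = 0$.
Indeed, $\phi_i^\vee \cong {}^c\phi_i$, and $\ob({}^c\phi_i) = \ob(\phi_i)$ since $c$ commutes with $A$.
Note also that $\tau \otimes S_d$ and $\tau$ have the same stabilizer and the same class $\ob$.

\subsection{Extended centralizers}\label{sec.dual}
Let $n = \dim \phi$.
Put ${}^LH = \Sp_n(\C) \times W_F$ in type (B), and ${}^LH = \Or_n(\C) \times W_F$ in types (C) and (D).
In type (U), let ${}^LH = \GL_n(\C) \rtimes W_F$ be the $L$-group of the unitary group for $K_0/F$.
We may view $\phi$ as a homomorphism $\WD_E \to {}^LH$ \cite[Section 8]{GGP}.
Writing $\bar{y}$ for the image in $W_F$ of $y \in {}^LH$, set
\[
\NN_\phi = \{ y \in {}^LH \;|\; y\phi(x)y^{-1} = \phi(\bar{y}x\bar{y}^{-1}) \text{ for all } x \in \WD_E \},
\qquad
\tl{S}_\phi = \NN_\phi/\phi(W_E).
\]
Then $\tl{S}_\phi$ is an extension of the stabilizer $A_\phi$ by the usual centralizer $S_\phi$,
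and $\pi_0(S_\phi) = \Sc_\phi$.

The groups $\tl{G}(V)$ are the pure inner forms of quasi-split disconnected groups in the sense of \cite{Ka},
with identity component a Weil restriction from $E$ to $F$.
Shapiro's lemma identifies $\tl{S}_\phi$ with the extended centralizer defined there.
In type (C), our group has an extra direct factor $\{\pm1\}$, on which all our representations are trivial.
In type (D), the component group in \cite{Ka} is the extension of $A$ by $\Or(V)/\SO(V)$.

\begin{lem}\label{dual}
Let $(\phi,\rho)$ be $A$-invariant.
\begin{enumerate}
\item
With respect to the extension $\pi_0(\tl{S}_\phi)$, we have $\ob(\rho) = o(\phi,\rho)$.
\item
In type {\rm (D)}, we have $o(\phi,\kappa) = \ob(\chi_V)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $W_F = W_EW_{K_0}$, each element of $\tl{S}_\phi$ is represented by some $(s,w)$ with $w \in W_{K_0}$.
Here $s$ is an isometry between the representation $\phi$ of $\WD_K$ and its conjugate by $w$.
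It therefore permutes the isotypic components.
Write these as $\phi_i \otimes U_i$ for $i \in I$.
Then $S_\phi$ is the product of the groups $\Or(U_i)$ and a connected group.
The restriction of $\rho$ to $\Or(U_i)$ is $\det$ if $\rho(e_i) = -1$, and is trivial otherwise.

By Lemma \ref{formal} (4), it suffices to consider $\det$ on one factor $\Or(U_i)$, over $A_i$.
On $\phi_i \otimes U_i$ we have $s = s_i \otimes u$, where $s_i$ is an isometry for $\phi_i$ and $u \in \Or(U_i)$.
The pair $(s_i,u)$ is unique up to a simultaneous sign.
The $s_i$ define an extension $\tl{A}_i$ of $A_i$ by $\{\pm1\}$, whose pushout to $\C^\times$ is $\EE(\phi_i)$.
So the extension to be considered is $(\tl{A}_i \times \Or(U_i))/\{\pm1\}$.
As $\det(-1) = (-1)^{m_i}$, we get $\ob(\det) = m_i\ob(\phi_i)$. This proves (1).

For (2), the character $(s,w) \mapsto \det s$ of $\NN_\phi$ extends
the character $\kappa \boxtimes \det\phi$ of $S_\phi \times \phi(W_E)$.
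Hence $\ob(\kappa) + \ob(\det \phi) = 0$.
\end{proof}

\subsection{Parabolic induction}
By definition, $o(\phi,\rho)$ depends only on $(\phi_\gp,\rho)$. The same is true on the group side.

\begin{prop}\label{induction}
If $(\phi,\rho)$ is $A$-invariant, then $\ob(\pi(\phi,\rho)) = \ob(\pi(\phi_\gp,\rho))$.
In particular, $\ob(\pi(\phi,\one)) = 0$ in types {\rm (B)} and {\rm (U)}.
\end{prop}
\begin{proof}
We work with $I(V)$ in all types.
The part of $\phi$ with a given positive exponent is $A$-invariant.
So is half of the sum of the self-dual summands of the wrong parity.
The corresponding representations of general linear groups are generic, so have $\ob = 0$ by Lemma \ref{whittaker}.
By Theorem \ref{LLC} (3) and Lemma \ref{formal} (3), we may remove these parts, together with their duals.

We are left with a tempered parameter $\phi = \phi_\gp \oplus \bigoplus_{x \in X} \phi_x$.
Here $X$ is the set of classes of irreducible summands which are not self-dual, and $\phi_x$ is the $x$-isotypic part.
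An element of $A$ may interchange $x$ and $x^*$, so there need not be a suitable invariant parabolic subgroup.
Write
\[
V = V_0 \oplus \bigoplus_{x \in X} Y_x,
\]
where $Y_x$ is totally isotropic of dimension $\dim \phi_x$ and is dual to $Y_{x^*}$.
Let $M \subset I(V)$ be the stabilizer of all the summands.
Let $\tl{M}$ consist of the $(g,a)$ with $gV_0 = V_0$ and $gY_x = Y_{ax}$ for all $x$.
It is an extension of $A$ by $M$.
The representations $\sigma_x$ of $\GL(Y_x)$ with parameters $\phi_x$, together with $\pi(\phi_\gp,\rho)$,
define an invariant representation $\sigma$ of $M$.
For each parabolic subgroup $Q$ with Levi factor $M$, we have $\Ind_Q(\sigma) \cong \pi(\phi,\rho)$.

We first show that $\ob(\pi(\phi,\rho)) = \ob(\sigma)$.
The classes $x \in X$ are distinct, are not self-dual, and do not occur in $\phi_\gp$.
So the discrete series from which $\sigma$ is induced is not fixed by a reflection in any root outside $M$.
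By Harish-Chandra's theory \cite[Sections IV, V]{W1},
the unnormalized intertwining operators $J_{Q'|Q}$ are then regular and nonzero at $\sigma$.
Since $J_{Q|Q'}$ is the adjoint of $J_{Q'|Q}$, their product is a positive scalar.
It follows that $J_{Q''|Q'}J_{Q'|Q}$ is always a positive multiple of $J_{Q''|Q}$.

Fix $Q$. For a pair $(m,T)$ attached to $\sigma$, define an operator on $\Ind_Q(\sigma)$ by
\[
R(m,T)f = J_{Q|mQm^{-1}}\left( g \mapsto Tf(m^{-1}gm) \right).
\]
It intertwines $\Ind_Q(\sigma)$ with its conjugate by $m$.
Up to positive scalars, $R$ is multiplicative, and $R(m,\sigma(m))$ is the action of $m$ when $m \in M$.
Thus the two classes agree in $H^2(A,\C^\times/\R_{>0}) = H^2(A,\C^\times)$.

By Lemma \ref{formal} (4), it remains to show that $\ob(\sigma_x) = 0$
for the stabilizer $B$ of the pair $\{x,x^*\}$.
Take dual bases $y_1,\dots,y_r$ of $Y_x$ and $y_1^*,\dots,y_r^*$ of $Y_{x^*}$, and let $B$ act on coordinates.
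Let $w$ be the isometry interchanging $Y_x$ and $Y_{x^*}$ with $wy_k = (-1)^k y^*_{r+1-k}$.
It commutes with $B$, and $w^2 = \pm1$.
Both $w$ and $B$ preserve the upper unipotent subgroup $U$ of $\GL(Y_x)$
and its generic character $\psi(\tr_{K/F}\sum_k u_{k,k+1})$.
Extend this character to $\pm U$ by the central character of $\sigma_x$.
It extends further to the group generated by $\pm U$, $B$ and $w$:
send $B$ to $1$, and $w$ to a square root of the value at $w^2$.
Each $b \in B$ lifts to $b$ or $bw$ in the extension defining $\ob(\sigma_x)$.
Hence $\ob(\sigma_x) = 0$, by the uniqueness of Whittaker functionals and Lemma \ref{formal} (2).

The last assertion follows from Theorem \ref{LLC} (2) and Lemma \ref{whittaker}.
\end{proof}

\subsection{Twisted Steinberg representations}
In the next lemma, the Galois-theoretic class appears directly on the group side.
In type (U), it amounts to a special case of Kaletha's theorem for tori \cite{Ka}.

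\begin{lem}\label{steinberg}
Let $d > 0$ be even, and let $\chi$ be an $A$-invariant orthogonal character of $K^\times$.
If $\rho$ is the nontrivial character of $\Sc_{\chi \otimes S_d}$, then
$\ob(\pi(\chi \otimes S_d,\rho)) = \ob(\chi)$.
\end{lem}
\begin{proof}
The Steinberg representation occurs once in the space of smooth functions on the variety of minimal parabolic subgroups.
So $\ob(\St) = 0$ by Lemma \ref{formal} (3).
We must show that $\ob(\tl\chi) = \ob(\chi)$ when $\ep(V) = -1$.

Let $M/E$ be a quadratic extension which is Galois over $F$.
Its relative Weil group is $W_{M/E} = M^\times \sqcup M^\times s$, where $s^2 \in E^\times$ is not a norm.
Thus $W_{M/E}$ lies in the quaternion division algebra $D = M \oplus Ms$ over $E$.
The conjugation action of $W_{M/F}$ on $W_{M/E}$ extends additively to an action on $D$ by ring automorphisms.
It induces the Galois action on $E$.

In type (U), take $M = K$.
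The character $\tl\chi$ factors through the action on $\bigwedge^d V$.
Up to the sign of the form, this hermitian line is $Ks$, with $h(v,v) = v^2$.
The subgroup $W_{K/K_0}$ of $W_{K/F}$ acts on $Ks$ by semilinear isometries,
and $x \in K^\times$ acts by $x/c(x)$.
This morphism of extensions pulls $\tl\chi$ back to $\chi$, as required.

In type (B), take $M/E$ unramified.
Up to a scalar in $F^\times$, the anisotropic kernel of $V$ is the space of trace zero elements of $D$, with the form $v^2$.
We obtain a morphism of extensions $W_{M/F} \to \tl{G}(V)$.
The spinor norm on $D^\times/E^\times$ is the reduced norm.
So the pullback of $\tl\chi$ is $\chi \circ N_{M/E}$ on $M^\times$, and takes the value $\chi(-s^2)$ at $s$.
As a character of $W_E$, the character $\chi$ is $\chi \circ N_{M/E}$ on $M^\times$, and takes the value $\chi(s^2)$ at $s$.
The two differ by an unramified character of $W_E$, and such a character extends to $W_F$.
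\end{proof}

\section{Reduction to symplectic parameters}\label{sec.reduction}
Here we derive Theorem \ref{main1} from a special case.

\subsection{Block decompositions}
A \emph{block} is a nonzero representation $\beta = \tau \otimes R$ of $\WD_K$ such that
\begin{itemize}
\item $\tau$ is an irreducible representation of $W_K$;
\item $R$ is a multiplicity-free representation of $\SL_2(\C)$;
\item $\dim \beta$ is even, and all irreducible summands of $\beta$ are symplectic.
\end{itemize}
An \emph{equivariant block decomposition} of $\phi$ is an expression $\phi = \bigoplus_{j \in J} \beta_j$,
where $J$ is a finite $A$-set and the $\beta_j = \tau_j \otimes R_j$ are blocks with $\beta_{aj} \cong {}^a\beta_j$.
The blocks need not be distinct.
Let $A_j$ be the stabilizer of $j \in J$,
and let $z_j \in \Sc_\phi$ be the sum of the $e_i$ for which $\phi_i \subset \beta_j$.

The proof of the following proposition occupies Section \ref{sec.global}.

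\begin{prop}\label{key}
Let $V$ be of type {\rm (B)}, or of type {\rm (U)} and even dimension.
Suppose that $(\phi,\rho)$ is $A$-invariant and that $\phi$ has an equivariant block decomposition.
Then
\[
\ob(\pi(\phi,\rho)) = \sum_{\substack{j \in A \bs J \\ \rho(z_j) = -1}} \cores_{A_j}^A \ob(\tau_j).
\]
\end{prop}

\subsection{Bessel models}
For a tempered self-dual representation $X$ of $\WD_K$, put $\ep(X) = \ep(1/2,X,\psi_K)$.
Here $\psi_K$ is an $A$-invariant additive character, trivial on $E$ if $K \not= E$.
Put $\omega(X) = \det X(-1)$ if $K = E$, and $\omega(X) = 1$ otherwise.

\begin{lem}\label{root}
We have $\ep(X \otimes S_2) = \omega(X) (-1)^{\dim \Hom_{\WD_K}(\one,X)}$.
\end{lem}
\begin{proof}
For a self-dual representation $Y$ of $W_K$, we have $\ep(Y)^2 = \omega(Y)$ and
$\ep(Y \otimes S_b) = \ep(Y)^b \det(-\mathrm{Frob} \,|\, Y^{I_K})^{b-1}$,
where $I_K$ is the inertia group \cite[Section 5]{GGP}.
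The eigenvalues of Frobenius on $Y^{I_K}$ are stable under inversion.
So this determinant equals $(-1)^{\dim\Hom(\one,Y)}$.
Now write $X = \bigoplus_b X_b \otimes S_b$ and use $S_b \otimes S_2 = S_{b-1} \oplus S_{b+1}$.
The determinant for $X_b$ occurs with the exponent $2b-2$ if $b \geq 2$, and with the exponent $1$ if $b = 1$.
\end{proof}

In the rest of this subsection, $V$ is of type (D), or of type (U) and odd dimension.
Let $t$ be as in Section \ref{sec.LLC} in the first case, and put $t = 1$ in the second.
For $a \in \Sc_\phi$, let $\phi^a$ be the sum of the $\phi_i$ for which $e_i$ occurs in $a$.
A decomposition $V = V' \oplus \pair{t} \oplus \HH^r$ determines a Bessel subgroup $I(V') \ltimes N$
and a character $\Psi$ of $N$ \cite[Section 12]{GGP}.
We define $\Psi$ by the standard basis of $\pair{t} \oplus \HH^r$ and an $A$-invariant additive character.
Then $\tl{I}(V')$ normalizes $N$ and fixes $\Psi$.

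\begin{thm}[{\cite[Conjecture 17.3]{GGP}; Waldspurger \cite{W3}, Beuzart-Plessis \cite{BP}}]\label{GGP}
Let $\pi = \pi(\phi,\rho)$ be a tempered representation of $G(V)$.
Let $\phi'$ be a tempered symplectic parameter of even dimension less than $\dim V - 1$.
Suppose that
\[
\rho(a) = \ep(\phi^a \otimes \phi') \, \omega(\phi^a)^{\dim \phi'/2}
\]
for all $a \in \Sc_\phi$, where in type {\rm (D)} we only consider $a$ with $\dim \phi^a$ even.
Define a character $\rho'$ of $\Sc_{\phi'}$ by
\[
\rho'(b) = \ep(\phi \otimes \phi'^{\,b}) \, \omega(\phi)^{\dim \phi'^{\,b}/2}.
\]
Then $V = V' \oplus \pair{t} \oplus \HH^r$, where $V'$ carries $\sigma = \pi(\phi',\rho')$, and
\[
\dim \Hom_{G(V') \ltimes N}(\pi_0 \otimes \sigma, \Psi) = 1.
\]
In type {\rm (U)}, here $\pi_0 = \pi$, and $\psi_K$ is matched with the Whittaker datum for $V'$.
In type {\rm (D)}, we identify $G(V')$ with $\SO(V')$, and $\pi_0$ is any irreducible constituent of $\pi|_{\SO(V)}$.
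\end{thm}

\begin{prop}\label{orth}
Theorem \ref{main1} holds in type {\rm (U)} if $\dim V$ is odd, and in type {\rm (D)} if $\ob(\chi_V) = 0$.
\end{prop}
\begin{proof}
Let $I_- = \{i \in I \;|\; \rho(e_i) = -1\}$, and put
\[
\phi' = \bigoplus_{i \in I_-} \beta_i, \qquad \beta_i = \phi_i^\vee \otimes S_2.
\]
The $\phi_i$ are orthogonal, so this is an equivariant block decomposition.
By Proposition \ref{induction}, we may replace $\phi$ by $\phi_\gp \oplus S_2^{\oplus 2k}$ for any $k$.
Hence we may assume that $\phi$ is tempered and that $\dim V$ is large.

Let $M$ and $M'$ be tempered self-dual representations, with $\dim M$ even if $K = E$.
Then $\omega(M \otimes M'^\vee) = \omega(M)^{\dim M'}$, so Lemma \ref{root} gives
\[
\ep(M \otimes M'^\vee \otimes S_2) \, \omega(M)^{\dim M'} = (-1)^{\dim \Hom(M',M)}.
\]
Taking $M = \phi^a$ and $M' = \bigoplus_{i \in I_-} \phi_i$, we see that Theorem \ref{GGP} applies.
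Taking $M = \phi$ and $M' = \phi_i$, we see that $\rho'(z_i) = (-1)^{m_i}$.
The character $\rho'$ is $A$-invariant, since root numbers are.
Proposition \ref{key} therefore gives
\[
\ob(\sigma) = o(\phi,\rho).
\]

In type (U), apply Lemma \ref{formal} (2) to $\tl{I}(V') \ltimes N \subset \tl{I}(V)$.
We get $\ob(\pi) = \ob(\sigma^\vee) = o(\phi,\rho)$.

In type (D), consider $\Hom_{\SO(V') \ltimes N}(\pi \otimes \sigma, \Psi)$.
It is a line if $\pi|_{\SO(V)}$ is irreducible.
Otherwise it is a sum of two lines, which are interchanged by $-1 \in \Or(V')$.
In both cases, some extension $\sigma'$ of $\sigma$ to $\Or(V')$ satisfies
$\dim \Hom_{\Or(V') \ltimes N}(\pi \otimes \sigma', \Psi) = 1$.
Hence $\ob(\pi) = -\ob(\sigma')$.
By Lemma \ref{det}, the difference $\ob(\sigma') - \ob(\sigma)$ is $0$ or $\ob(\chi_{V'})$.
The discriminants of $V$ and $V'$ differ by an element of $F^\times$, so $\ob(\chi_{V'}) = \ob(\chi_V) = 0$.
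\end{proof}

\subsection{Theta correspondence}
We use Weil representations attached to a character $\psi \circ \tr_{E/F}$, matched with the Whittaker data.
The next theorem is Prasad's conjecture in the almost equal rank case.
For non-quasi-split orthogonal groups, it is built into the definition of the correspondence in \cite{CZ}.

\begin{thm}[{\cite{GI}, \cite{AG1}, \cite{CZ}; see \cite[Theorem D.2]{AG2}}]\label{theta}
Let $\pi = \pi(\phi,\rho)$ be a tempered representation of $G(V)$.
In each case below, there is a space $W$ such that the theta lift $\theta_W(\pi)$ is nonzero.
It equals $\pi(\phi',\rho')$, where $\rho'$ restricts to $\rho$ on $\Sc_\phi \subset \Sc_{\phi'}$.
\begin{enumerate}
\item
$V$ is symplectic, $W$ is quadratic of dimension $\dim V + 2$ with any prescribed $\chi_W$,
and $\phi' = \phi\chi_W \oplus \one$.
\item
$V$ is of type {\rm (D)}, $W$ is symplectic of dimension $\dim V$, and $\phi' = (\phi \oplus \one)\chi_V$.
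Here we may first have to replace $\pi$ by $\pi \otimes \det$.
\item
$V$ is of type {\rm (U)} and even dimension, made skew-hermitian by $\delta$,
and $W$ is hermitian of dimension $\dim V + 1$.
The splitting characters are $\mu$ and $\one$, and $\phi' = \phi\mu^{-1} \oplus \one$.
If $\phi$ does not contain $\mu$, then $W$ can be either of the two hermitian spaces of this dimension.
\end{enumerate}
\end{thm}

\begin{lem}\label{lift}
In Theorem \ref{theta}, suppose that $\pi$ is $A$-invariant, and in {\rm (1)} also that $\chi_W$ is.
Then $\theta_W(\pi)$ is $A$-invariant, and $\ob(\pi) + \ob(\theta_W(\pi)) = 0$.
\end{lem}
\begin{proof}
The group $\tl{I}(V) \times_A \tl{I}(W)$ acts on the Heisenberg group $\mathcal{H}$ of $V \otimes W$.
The Weil representation $\Omega$ is an irreducible representation of $\mathcal{H} \rtimes (I(V) \times I(W))$.
It is invariant, since the additive character and the splitting data are.
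Hence so is $\theta_W(\pi)$.
By Howe duality \cite{GT}, the space $\Hom_{I(V) \times I(W)}(\Omega, \pi \boxtimes \theta_W(\pi))$ is a line.
Thus
\begin{equation}\label{eq.weil}
\ob(\pi) + \ob(\theta_W(\pi)) = \ob(\Omega).
\end{equation}

In cases (1) and (2), let $Q$ be the quadratic space of the pair.
Let $Y$ be a Lagrangian, defined over $F$, of the symplectic space of the pair.
The functionals on $\Omega$ invariant under $Q \otimes Y \subset \mathcal{H}$ form a line.
In the Schr\"odinger model it is spanned by evaluation at $0$, which is fixed by $\Or(Q)$.
Lemma \ref{formal} (2), applied to $(Q \otimes Y) \rtimes \tl{I}(Q)$, gives $\ob(\Omega) = 0$.

In case (3), we may assume that $V \not= 0$.
Keep $V$ and $W$, and apply \eqref{eq.weil} to $\St$ in place of $\pi$.
Its lift is nonzero, with parameter $(\mu^{-1} \otimes S_{\dim V}) \oplus \one$.
Since $\ob(\mu) = 0$, Proposition \ref{orth} gives $\ob(\theta_W(\St)) = 0$.
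As $\ob(\St) = 0$, we again have $\ob(\Omega) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{induction}, we may assume that $\phi = \phi_\gp$.
In type (B), apply Proposition \ref{key} with
$J = \{(i,k) \;|\; i \in I,\ 1 \leq k \leq m_i\}$ and $\beta_{(i,k)} = \phi_i$.
Odd unitary groups are covered by Proposition \ref{orth}.

For type (C), use Theorem \ref{theta} (1), with $\chi_W$ the unramified character of order two.
For even unitary groups, use Theorem \ref{theta} (3).
The characters $\chi_W$, $\mu$ and $\one$ are invariant and have $\ob = 0$.
Hence $o(\phi',\rho') = o(\phi,\rho)$, and Proposition \ref{orth} applies to $\theta_W(\pi)$.
Lemma \ref{lift} gives the theorem in these two cases.

It remains to treat type (D) in general.
By Lemmas \ref{det} and \ref{dual} (2), twisting $\pi$ by $\det$ adds $\ob(\chi_V)$ to both sides of the formula.
So we may assume that $\pi$ has a nonzero lift in Theorem \ref{theta} (2).
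By Lemma \ref{lift} and the result in type (C),
\[
\ob(\pi) = o((\phi \oplus \one)\chi_V, \rho') = o(\phi,\rho) + r \ob(\chi_V).
\]
Here $r$ is the number of irreducible summands of $\phi'$, with multiplicity, on which $\rho'$ is $-1$.
It is even, because $\rho'(z_{\phi'}) = 1$.
\end{proof}

\section{Comparison of obstruction classes at different places}\label{sec.global}
We now prove Proposition \ref{key}.

\subsection{Descent of blocks}
An invariant block need not descend, but it does so after a twist.

\begin{lem}\label{descent}
Let $\beta = \tau \otimes R$ be a block invariant under a subgroup $B \subset A$.
There are a representation $\beta_0$ of $\WD_{K^B}$ and a $B$-invariant character $\xi$ of $W_K$ of finite order with
\[
\beta \cong \beta_0|_{\WD_K} \otimes \xi, \qquad \ob(\xi) = \ob(\tau).
\]
Moreover, $\beta_0$ is multiplicity-free, and the following holds.
\begin{enumerate}
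\item
If $K = E$, there is a character $\nu$ of $W_{E^B}$ of finite order with $\nu|_{W_E} = \xi^{-2}$,
such that each irreducible summand of $\beta_0$ is symplectic with similitude character $\nu$.
\item
If $K \not= E$, then $\xi$ is orthogonal, and each irreducible summand of $\beta_0$ is symplectic for $K^B/E^B$.
In this case we put $\nu = \one$.
\end{enumerate}
\end{lem}
\begin{proof}
Being irreducible and self-dual, $\tau$ has finite image.
It extends to a projective representation of $\Gamma_{K^B}$.
By Tate's theorem \cite[Section 6]{Se}, this lifts to a representation $\tau_0$ with finite image.
Then $\tau = \tau_0|_{\Gamma_K} \otimes \xi$ for a character $\xi$.
The relation $\tau_0(w)\tau(g)\tau_0(w)^{-1} = \tau(wgw^{-1})$ shows that $\xi$ is $B$-invariant.
Hence $\ob(\xi) = \ob(\tau)$.
We shall put $\beta_0 = \tau_0 \otimes R$, after possibly twisting $\tau_0$.

Let $s = 1$ if $K = E$, and let $s \in \Gamma_E \setminus \Gamma_K$ otherwise.
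Up to a scalar, there is a unique nonzero bilinear form $b$ with $b(\tau(g)x, \tau(sgs^{-1})y) = b(x,y)$ for $g \in \Gamma_K$.
It satisfies $b(y,x) = \pm b(x,\tau(s^2)y)$.
By uniqueness, there is a character $\nu$ of $\Gamma_{K^B}$ such that
\[
b(\tau_0(w)x, \tau_0(sws^{-1})y) = \nu(w) b(x,y).
\]
Its restriction to $\Gamma_K$ is $(\xi \cdot {}^c\xi)^{-1}$. This proves (1).

If $K \not= E$, interchanging $x$ and $y$ gives $\nu(sws^{-1}) = \nu(w)$.
So $\nu = \nu_0 \circ N_{K^B/E^B}$ for a character $\nu_0$ of finite order.
Extend $\nu_0$ to a character $\lambda$ of $(K^B)^\times$ of finite order.
Then $\nu = \lambda \cdot {}^c\lambda$.
After twisting $\tau_0$ by $\lambda^{-1}$, both $\tau_0$ and $\xi$ are self-dual.
After a further twist by $\mu_0 \circ N_{K^B/K_0}$ if necessary, $\xi$ is orthogonal.
Restriction to $\WD_K$ preserves the sign of a self-dual representation, and (2) follows.
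\end{proof}

\subsection{Multiplicity formula}
Let $\dot{E}$ be a totally imaginary number field, and let $\dot{K}$ be $\dot{E}$ or a quadratic extension.
A self-dual cuspidal representation of $\GL_d(\A_{\dot{K}})$ is symplectic or orthogonal,
and its local parameters have the same type \cite{Ar,Mok}.
We normalize the local correspondences by a global Whittaker datum.

\begin{thm}[\cite{Ar,Is,Mok,KMSW}]\label{AMF}
Let $\{\Pi_j\}_{j \in J}$ be distinct symplectic cuspidal representations
of general linear groups of even degree over $\dot{K}$.
Let $\phi_v$ be the sum of their local parameters at a place $v$ of $\dot{E}$,
and let $z_{j,v} \in \Sc_{\phi_v}$ be the element given by $\Pi_{j,v}$.
Let $\rho_v$ be characters of $\Sc_{\phi_v}$, almost all trivial, such that
\[
\prod_v \rho_v(z_{j,v}) = 1 \quad \text{for all } j \in J.
\]
Let $\dot{V}$ be the space of type {\rm (B)} or {\rm (U)} over $\dot{K}$ with $\ep(\dot{V}_v) = \rho_v(z_{\phi_v})$ for all $v$.
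Then $\bigotimes_v \pi(\phi_v,\rho_v)$ occurs exactly once in the discrete automorphic spectrum of $G(\dot{V})$.
\end{thm}

The space $\dot{V}$ exists because $z_{\phi_v} = \sum_j z_{j,v}$.
If $v$ is complex, or splits in $\dot{K} \not= \dot{E}$, then $\Sc_{\phi_v}$ is trivial.
In the split case, $\pi(\phi_v,\one)$ is a generic representation of a general linear group.

\subsection{Proof of Proposition \ref{key}}
Put $\pi = \pi(\phi,\rho)$. We proceed in five steps.

\emph{Step 1: reduction to a $2$-group.}
By \cite[Chapitre 4]{MVW}, we have $\pi^\vee \cong \pi$ in type (B).
In type (U), $\pi^\vee$ is the conjugate of $\pi$ by a $c$-semilinear map $\gamma$ with $h(\gamma x,\gamma y) = h(y,x)$.
Conjugation by $\gamma$ is a morphism of extensions $\tl{G}(V) \to \tl{G}(V)$.
So $2\ob(\pi) = 0$ in both types.
The right hand side of Proposition \ref{key} is also killed by $2$.
It commutes with restriction to subgroups of $A$, by the double coset formula.
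Restriction to a Sylow $2$-subgroup is injective on $2$-torsion.
After enlarging $F$, we may thus assume that $A$ is a $2$-group.

\emph{Step 2: the number fields.}
Let $J_0$ be a set of representatives for $A \bs J$.
For $j \in J_0$, apply Lemma \ref{descent} with $B = A_j$, obtaining $\beta_{j,0}$, $\xi_j$ and $\nu_j$.
Choose a finite Galois extension $L/F$ containing $K$ such that all $\xi_j$ and $\nu_j$ are trivial on $\Gamma_L$.
Put $\GG = \Gal(L/F)$, and let $h_0 \colon \Gamma_F \to \GG$ be the projection.

Let $D_j$ be a Sylow $2$-subgroup of $\Gal(L/E^{A_j})$.
It maps onto the $2$-group $\Gal(K/E^{A_j})$.
There are a $2$-adic field $F_j$ and a surjection $h_j \colon \Gamma_{F_j} \to D_j$
which factors through a free pro-$2$ group.
Indeed, if $\sqrt{-1} \in F_j$, then Demushkin's presentation \cite{La} shows that
$\Gamma_{F_j}$ has a free pro-$2$ quotient of rank $[F_j:\Q_2]/2+1$.
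Because of this factorization, the character $\nu_j \circ h_j$ has a square root $\lambda_j$.
We take $\lambda_j = \one$ if $K \not= E$.

Apply Lemma \ref{fields} to $h_0$ and the $h_j$.
We get a Galois extension $\dot{L}/\dot{F}$ with group $\GG$, with $\dot{F}$ totally imaginary.
Let $\dot{E}$ and $\dot{K}$ be the subfields corresponding to $E$ and $K$.
Then $\Gal(\dot{E}/\dot{F}) = A$, and we have the following places of $\dot{E}$.
\begin{itemize}
\item
A place $u$ fixed by $A$, at which we recover $E$ and $K$ with their action of $A$.
\item
For $j \in J_0$, a place $u_j$ with stabilizer $A_j$, which has a single extension to $\dot{K}$.
\end{itemize}
Put $u_{aj} = au_j$. The places $u$ and $u_j$, for $j \in J$, are distinct.

The characters $\xi_j$ and $\nu_j$ of subgroups of $\GG$ now define Hecke characters $\dot\xi_j$ and $\dot\nu_j$.
The relations between them in Lemma \ref{descent} are statements about $\GG$, so they hold globally.
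At $u$ and at $u_j$, the local Weil group maps by a morphism of extensions to $\Gal(L/K^{A_j})$,
viewed as an extension of $A_j$. Hence
\begin{equation}\label{eq.xi}
\ob(\dot\xi_{j,u_j}) = \ob(\xi_j) = \ob(\tau_j) \quad \text{in } H^2(A_j,\C^\times).
\end{equation}

\emph{Step 3: the cuspidal representations.}
Fix $j \in J_0$ and put $d = \dim \beta_j$.
Apply Proposition \ref{globalization} to $\dot{K}^{A_j}/\dot{E}^{A_j}$ and $\dot\nu_j$, with the following local data.
\begin{itemize}
\item
Below $u$, prescribe the parameter $\beta_{j,0}$.
\item
Below $u_j$, prescribe the parameter $\lambda_j \otimes S_d$.
\item
At each place $v$ below some $u_k$ with $k \in J \setminus \{j\}$, prescribe a character $\eta_v$.
Take it so ramified that $(\eta_v \circ N)\dot\xi_{j,u_k}$ is not self-dual on the units of $\dot{K}_{u_k}$,
where $N$ is the local norm.
\end{itemize}
Let $\Pi_j$ be the base change to $\dot{K}$ of the resulting representation, twisted by $\dot\xi_j$.
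The base change exists and is compatible with restriction of local parameters, since $A_j$ is solvable \cite{AC}.

The representation $\Pi_j$ is self-dual and $A_j$-invariant, by strong multiplicity one.
Its parameter at $u$ is $\beta_j$.
Its parameter at $u_k$, for $k \not= j$, has no self-dual irreducible summand.
Its parameter at $u_j$ is $\chi_j \otimes S_d$,
where $\chi_j = (\lambda_j \circ N)\dot\xi_{j,u_j}$ is an orthogonal character.
This last parameter is irreducible and symplectic, so $\Pi_j$ is cuspidal and symplectic.
By \eqref{eq.xi},
\begin{equation}\label{eq.chi}
\ob(\chi_j) = \ob(\tau_j).
\end{equation}
Put $\Pi_{aj} = {}^a\Pi_j$ for $a \in A$.
The $\Pi_j$, for $j \in J$, are distinguished from each other by their components at the places $u_k$.

\emph{Step 4: an invariant automorphic representation.}
Use a global Whittaker datum defined over $\dot{F}$.
We have $\phi_u = \phi$, and we choose $\rho_u$ so that $\pi(\phi,\rho_u) = \pi$.
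Since blocks have even dimension, $\rho_u(z_j) = \rho(z_j)$ by Theorem \ref{LLC} (2).
The good parity part of $\phi_{u_j}$ is the parameter of $\Pi_{j,u_j}$.
So $\Sc_{\phi_{u_j}}$ has order two, it is generated by $z_{j,u_j}$, and $z_{k,u_j} = 0$ for $k \not= j$.
Define
\[
\rho_{u_j}(z_{j,u_j}) = \rho(z_j),
\]
and put $\rho_v = \one$ at all other places.

These characters satisfy the condition of Theorem \ref{AMF}.
We obtain a space $\dot{V}$ and a representation $\dot\pi = \bigotimes_v \pi_v$ of multiplicity one.
All the local data are $A$-equivariant.
Hence $\tl{G}(\dot{V}) \to A$ is surjective by the Hasse principle, and $\dot\pi$ is invariant by Theorem \ref{LLC} (1).
Let $G_\A$ be the adelic group, and consider the extension $G_\A \cdot \tl{G}(\dot{V})$ of $A$ by $G_\A$.
It acts on $L^2(G(\dot{V}) \bs G_\A)$, where $g \in \tl{G}(\dot{V})$ sends $f$ to $x \mapsto f(g^{-1}xg)$.
By multiplicity one, it preserves the subspace $\dot\pi$. Therefore
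\[
\ob(\dot\pi) = 0.
\]

\emph{Step 5: the sum of the local classes.}
Choose lifts $g_a \in \tl{G}(\dot{V})$ of the elements $a \in A$.
Let $\Sigma$ be a finite $A$-stable set of places, containing $u$, the $u_j$ and the archimedean places.
If $\Sigma$ is large, there is a product $C$ of hyperspecial subgroups outside $\Sigma$
which is normalized by the $g_a$, contains the $g_ag_bg_{ab}^{-1}$, and fixes a unique line in $\dot\pi^\Sigma$.
So $\ob(\dot\pi^\Sigma) = 0$ by Lemma \ref{formal} (2).
Lemma \ref{formal} (4) now gives
\[
\sum_{v \in A \bs \Sigma} \cores_{A_v}^A \ob(\pi_v) = 0.
\]
We examine the terms.
\begin{itemize}
\item
If $v$ is archimedean, then $A_v$ is trivial.
\item
If $v \not= u$ is finite and $\rho_v = \one$, then $\ob(\pi_v) = 0$.
This is Lemma \ref{whittaker} if $v$ splits in $\dot{K} \not= \dot{E}$, and Proposition \ref{induction} otherwise.
\item
If $v = u_j$ with $j \in J_0$ and $\rho(z_j) = -1$, then $\ob(\pi_v) = \ob(\chi_j) = \ob(\tau_j)$.
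This follows from Proposition \ref{induction}, Lemma \ref{steinberg} and \eqref{eq.chi}.
\item
The term for $v = u$ is $\ob(\pi)$.
\end{itemize}
All these classes are killed by $2$, so Proposition \ref{key} follows. \qed

\section{$L$-packets for the disconnected groups}\label{sec.packets}
Theorem \ref{main2} is now a matter of Clifford theory.

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{LLC} (1), two members $\pi(\phi,\rho)$ and $\pi(\phi,\rho')$ are conjugate under $\tl{G}(V)$
if and only if $\rho$ and $\rho'$ are conjugate under $A_\phi$.
Thus both sets in the theorem are partitioned by the $A_\phi$-orbits of characters $\rho$ with $\rho(z_\phi) = \ep(V)$.

Fix a representative $\rho$ of an orbit, and put $\pi = \pi(\phi,\rho)$.
Let $B \subset A$ be the common stabilizer of $\pi$ and $(\phi,\rho)$.
Apply Theorem \ref{main1} and Lemma \ref{dual} (1) to $E/E^B$.
They give $\ob(\pi) = \ob(\rho)$, so we may choose an isomorphism $\EE(\pi) \cong \EE(\rho)$ of central extensions of $B$.

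Let $U$ be an irreducible representation of this extension on which $z \in \C^\times$ acts by $z^{-1}$.
Then $\pi \otimes U$ and $\rho \otimes U$ are representations of the preimages of $B$
in $\tl{G}(V)$ and in $\pi_0(\tl{S}_\phi)$, respectively.
Let $\tl\pi$ and $\tl\rho$ be their inductions to the full groups.
As $U$ varies, they run exactly once through the irreducible representations lying over $\pi$ and over $\rho$.
Each conjugate of $\pi$ occurs in $\tl\pi$ with multiplicity $\dim U$, and likewise for $\rho$ and $\tl\rho$.
A twist by a character of $A$ has the same effect on $U$ on both sides.
Hence $\tl\pi \mapsto \tl\rho$ has the required properties.
\end{proof}

\begin{rem}
The same argument applies to a product of such groups whose factors are permuted by the component group,
provided that the stabilizer of each factor acts on it through a Galois group as above.
One applies Lemma \ref{formal} {\rm (4)} and inflation on both sides.
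This covers every disconnected group of \cite{Ka} over $F$
whose identity component is adjoint with all simple factors of type $B$.
\end{rem}

\begin{rem}\label{example}
Let $L/F$ be Galois with extraspecial group of order $2^{2r+1}$.
Such extensions exist for every $r$ over suitable $2$-adic fields.
For $r = 1$, one can also take $\Q_p(\sqrt{-1},p^{1/4})/\Q_p$ with $p \equiv 3 \bmod 4$.
Let $E$ be the fixed field of the center, and let $\chi$ be the quadratic character attached to $L/E$.
The packet of the split group $\SO_5(E)$ with parameter $(\chi \otimes S_2) \oplus S_2$
has two members, both $A$-invariant.
The generic one extends to $\SO_5(E) \rtimes A$ in $2^{2r}$ ways.
The other has class $\ob(\chi)$.
So it lies in a single irreducible representation of $\SO_5(E) \rtimes A$, with multiplicity $2^r$.
\end{rem}

\appendix
\section{Globalization of fields and representations}\label{appA}
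Both results below are proved by standard methods.
We include them because we need prescribed decomposition groups and a prescribed similitude character.

\subsection{Number fields}
\begin{lem}\label{fields}
Let $\GG$ be a finite group.
Let $h_k \colon \Gamma_{F_k} \to \GG$ be finitely many continuous homomorphisms,
where the $F_k$ are non-archimedean local fields of characteristic $0$.
Then there is a Galois extension $\dot{L}/\dot{F}$ with group $\GG$, where $\dot{F}$ is a totally imaginary number field,
with the following property.
There are places $w_k$ of $\dot{L}$, above distinct places of $\dot{F}$,
such that the completion of $\dot{F}$ at $w_k$ is $F_k$ and the induced map $\Gamma_{F_k} \to \GG$ is $h_k$.
\end{lem}
\begin{proof}
By Krasner's lemma and weak approximation,
some totally imaginary number field $F'$ has the $F_k$ as completions at distinct places.
Embed $\GG$ in a symmetric group $\mathfrak{S}_N$.
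Each $h_k$ then defines an \'etale $F_k$-algebra of degree $N$.
By the same two tools, some polynomial of degree $N$ over $F'$ gives all these algebras.
Prescribing its factorization at further places, we can make its Galois group equal to $\mathfrak{S}_N$.
Let $\dot{L}$ be its splitting field, and put $\dot{F} = \dot{L}^{\GG}$.
For a suitable $F'$-embedding $\dot{L} \to \overline{F}_k$, the map $\Gamma_{F_k} \to \mathfrak{S}_N$ is $h_k$.
Its image lies in $\GG$, so $\dot{F}$ is mapped into $F_k$.
\end{proof}

\subsection{Cuspidal representations}
Let $k$ be a number field, let $k'$ be $k$ or a quadratic extension, and let $d > 0$ be even.
Let $\nu$ be a Hecke character of $k$ of finite order, trivial if $k' \not= k$.
For a local or global representation $\Pi$ of a general linear group over $k'$, put $\Pi^\dagger = \Pi^* \otimes \nu$.

Representations with $\Pi \cong \Pi^\dagger$ have twisted traces $\tr\,\tl\Pi$, well defined up to nonzero scalars.
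These are distributions on the twisted space of non-degenerate bilinear or sesquilinear forms in $d$ variables,
equipped with the character $\nu \circ \det$.
We single out an elliptic endoscopic datum $H$ of this space.
If $k' = k$, it is the unique datum with dual group $\Sp_d(\C)$.
Its group is $\SO_{d+1}$, with auxiliary extension $\mathrm{GSpin}_{d+1}$.
If $k' \not= k$, it is $\Un_d$ with the standard base change embedding.

Let $v$ be a finite place with a single extension to $k'$.
Call a representation $\tau_v$ of $\GL_d(k'_v)$ \emph{elliptic symplectic}
if its parameter is a multiplicity-free sum of irreducible representations,
each symplectic, with similitude character $\nu_v$ when $k' = k$.
We use the following results.
\begin{itemize}
\item
Transfer identifies the space of twisted cuspidal functions, modulo those with zero orbital integrals,
with a direct sum over the elliptic endoscopic data of spaces of stable cuspidal functions.
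Twisted elliptic representations have pseudo-coefficients in this space.
See \cite[Chapitre I]{MW} and \cite[Section 2]{Moe}.
\item
If $\tau_v$ is elliptic symplectic, its twisted trace is the transfer
of a stable combination of discrete series characters for $H_v$,
and its pseudo-coefficient lies in the summand for $H_v$.
This is due to M{\oe}glin \cite{Moe}; see also \cite{Ar,Mok} when $\nu_v = \one$.
\end{itemize}

\begin{prop}\label{globalization}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint finite sets of finite places of $k$, each with a single extension to $k'$.
Assume that $\Sigma_1$ is not empty.
For $v \in \Sigma_1$, let $\tau_v$ be elliptic symplectic.
For $v \in \Sigma_2$, let $\eta_v$ be a unitary character of $k_v'^\times$.
Then there is a cuspidal representation $\Pi \cong \Pi^\dagger$ of $\GL_d(\A_{k'})$ such that
\begin{enumerate}
\item
$\Pi_v \cong \tau_v$ for $v \in \Sigma_1$;
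\item
for $v \in \Sigma_2$, the cuspidal support of $\Pi_v$ consists of unramified twists of $\eta_v$ and $\eta_v^\dagger$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct a test function $f = \bigotimes_v f_v$ on the twisted space.
Write $f_v^H$ for a transfer of $f_v$ to $H_v$.

For $v \in \Sigma_1$, let $f_v$ be a pseudo-coefficient of $\tau_v$.
Its transfer to $H_v$ is nonzero, and its transfer to every other endoscopic datum vanishes.
A generic representation $\Pi_v \cong \Pi_v^\dagger$ is either twisted elliptic
or fully induced from a proper parabolic subspace.
So $\tr\,\tl\Pi_v(f_v) \not= 0$ forces $\Pi_v \cong \tau_v$.

For $v \in \Sigma_2$, consider the principal series induced from $d/2$ copies each of $\eta_v$ and $\eta_v^\dagger$.
Choose $f_v$ in its Bernstein component, with nonzero twisted trace on it.
By the formula for induced characters,
$f_v$ has a nonzero orbital integral at a strongly regular element of the diagonal twisted torus.
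The centralizer of this element is an induced torus, so its stable class is a single class.
It has a norm in $H(k_v)$. Hence $f_v^H$ has a nonzero stable orbital integral.

Choose another finite place $w$ and a supercuspidal representation $\tau_w \cong \tau_w^\dagger$.
If $k' \not= k$, take $w$ split.
If $k' = k$, take $w$ with $\nu_w = \one$, and take $\tau_w$ symplectic.
Choose $f_w$ in the Bernstein component of $\tau_w$, with nonzero twisted trace on it.
This trace is a transfer from $H_w$, so $f_w^H$ also has a nonzero stable orbital integral.

Fix one more finite place $w'$.
By weak approximation, there is an element $\gamma \in H(k)$, strongly regular for the twisted space, such that
\begin{itemize}
\item $SO_\gamma(f_v^H) \not= 0$ for $v \in \Sigma_1 \cup \Sigma_2 \cup \{w\}$;
\item $\gamma$ is elliptic at $w'$.
\end{itemize}
At almost all places, let $f_v$ be the unit element.
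Then $SO_\gamma(f_v^H) \not= 0$, by the fundamental lemma.
At each of the remaining places, including $w'$, the element $\gamma$ is a norm of some $\delta_v$,
by the parametrization of classes in \cite{W2}.
Take $f_v$ supported in a small neighborhood of $\delta_v$, so that $SO_\gamma(f_v^H) \not= 0$.
In particular, $f_{w'}$ is supported on strongly regular elliptic elements.

Only finitely many stable classes in $H(k)$ have a nonzero stable orbital integral for $f^H$,
and they have distinct characteristic polynomials.
After shrinking the support of $f_{w'}$, only the class of $\gamma$ remains.

The conditions at $w$ and $w'$ give the simple twisted trace formula.
Its spectral side is a sum over cuspidal $\Pi \cong \Pi^\dagger$,
and its geometric side consists of strongly regular elliptic terms.
Kottwitz--Shelstad \cite[Chapters 6, 7]{KS} express the geometric side as a sum over elliptic endoscopic data.
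The term for a datum is a nonzero constant times a sum of stable orbital integrals of the transfer of $f$.
The only global datum which becomes equivalent to $H_v$ at a place $v \in \Sigma_1$ is $H$.
So the geometric side is a nonzero multiple of $SO_\gamma(f^H)$, and does not vanish.
Hence $\tr\,\tl\Pi(f) \not= 0$ for some cuspidal $\Pi \cong \Pi^\dagger$.
Its local components are generic, so it satisfies (1) and (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar}
J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}.
Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AC}
J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}.
Ann. of Math. Stud. 120, 1989.

\bibitem{AG1}
H. Atobe and W. T. Gan, \emph{On the local Langlands correspondence and Arthur conjecture for even orthogonal groups}.
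Represent. Theory 21 (2017).

\bibitem{AG2}
H. Atobe and W. T. Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}.
Invent. Math. 210 (2017); arXiv:1602.01299.

\bibitem{AGIKMS}
H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin,
\emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}. arXiv:2410.13504.

\bibitem{BP}
R. Beuzart-Plessis, \emph{Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires}.
Compos. Math. 151 (2015).

\bibitem{CZ}
R. Chen and J. Zou, \emph{Local Langlands correspondence for even orthogonal groups via theta lifts}.
Selecta Math. 27 (2021).

\bibitem{CC}
G. Chenevier and L. Clozel, \emph{Corps de nombres peu ramifi\'es et formes automorphes autoduales}.
J. Amer. Math. Soc. 22 (2009).

\bibitem{Fu}
A. Fujii, \emph{The local Langlands correspondence of essentially unipotent supercuspidal representations
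for disconnected reductive groups}. arXiv:2604.25198.

\bibitem{GGP}
W. T. Gan, B. H. Gross and D. Prasad,
\emph{Symplectic local root numbers, central critical $L$-values, and restriction problems
in the representation theory of classical groups}. Ast\'erisque 346 (2012).

\bibitem{GI}
W. T. Gan and A. Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}. Invent. Math. 206 (2016).

\bibitem{GT}
W. T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}. J. Amer. Math. Soc. 29 (2016).

\bibitem{HD}
C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}. arXiv:2611.26750.

\bibitem{Is}
H. Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups}.
arXiv:2301.12143.

\bibitem{Ka}
T. Kaletha, \emph{On the local Langlands conjectures for disconnected groups}. arXiv:2210.02519.

\bibitem{KM}
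T. Kaletha and P. Mezo, \emph{On the refined local Langlands conjecture for discrete $L$-parameters
of inner forms of quasi-split disconnected real reductive groups}. With an appendix by D. Davis. arXiv:2605.06922.

\bibitem{KMSW}
T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White,
\emph{Endoscopic classification of representations: inner forms of unitary groups}. arXiv:1409.3731.

\bibitem{KS}
R. E. Kottwitz and D. Shelstad, \emph{Foundations of twisted endoscopy}. Ast\'erisque 255 (1999).

\bibitem{La}
J. P. Labute, \emph{Classification of Demushkin groups}. Canad. J. Math. 19 (1967).

\bibitem{Moe}
C. M{\oe}glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue;
leur param\`etre de Langlands}. Contemp. Math. 614 (2014); arXiv:1212.5433.

\bibitem{MVW}
C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}.
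Lecture Notes in Math. 1291, 1987.

\bibitem{MW}
C. M{\oe}glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}.
Progr. Math. 316, 317, 2016.

\bibitem{Mok}
C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}.
Mem. Amer. Math. Soc. 235 (2015).

\bibitem{PR}
D. Prasad and D. Ramakrishnan, \emph{Self-dual representations of division algebras and Weil groups: a contrast}.
Amer. J. Math. 134 (2012).

\bibitem{Se}
J.-P. Serre, \emph{Modular forms of weight one and Galois representations}.
In: Algebraic number fields (Durham, 1975), Academic Press, 1977.

\bibitem{TW}
Y. Takanashi and S. Wakatsuki, \emph{Asymptotic behavior for twisted traces of self-dual and
conjugate self-dual representations of $\GL_n$}. arXiv:2402.11945.

\bibitem{W1}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}.
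J. Inst. Math. Jussieu 2 (2003).

\bibitem{W2}
J.-L. Waldspurger, \emph{Les facteurs de transfert pour les groupes classiques: un formulaire}.
Manuscripta Math. 133 (2010).

\bibitem{W3}
J.-L. Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees
des groupes sp\'eciaux orthogonaux}. Ast\'erisque 347 (2012).
\end{thebibliography}

\end{document}
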